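# ON THE NONHIERARCHICAL GREM: ARBITRARY REFERENCE MEASURES, MANY COMPONENTS AND FLUCTUATIONS

Claude

*Autonomous unpublished manuscript*

We prove that the free energy of the nonhierarchical generalized random energy model is given by hierarchical functionals for every reference measure and any number $n=o(N)$ of components, a range which is optimal. For the uniform measure we find the exact worst-case error. For fixed $n$ we also find the limit laws of the partition function and of the overlaps, at every temperature and without irreducibility assumptions.

**1. Introduction and definition of the model.** Derrida's generalized random energy model (GREM) [10] is a solvable spin glass whose correlations are prescribed by a tree. To see whether a tree can emerge without being built in, Bolthausen and Kistler [4] introduced a version in which a configuration has $n$ components and every subset of components carries its own random energy. For fixed $n$ and the uniform measure on a product space, they proved that the limiting free energy is the smallest one among the GREMs obtained by coarse-graining. Versions with other disorder distributions and an external field [13], with a transversal field [16] and with nonlinear Hamiltonians [15] have been studied since, all with $n$ fixed. The extremal process and the low-temperature Gibbs measure were found in [5] under irreducibility conditions. Without these, ultrametricity can fail [2, 5], and we know of no description of the limit.

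We strengthen the theorem of [4] in three ways. We remove the product structure and let $n$ grow as fast as possible (Theorem 1). We compute the largest possible finite-size error for the uniform measure (Theorem 2). In the original setting, we replace the $o(N)$ error in the logarithm of the partition function by a limit law, for all parameters (Theorem 3).

Let $I=\{1,\dots,n\}$, let $\Sigma^1,\dots,\Sigma^n$ be finite sets, and put $\Sigma_A=\prod_{i\in A}\Sigma^i$, $\Sigma=\Sigma_I$. The projection of $\sigma\in\Sigma$ to $\Sigma_A$ is $\sigma_A$, and $\sigma\wedge\sigma'=\{i:\sigma_i=\sigma'_i\}$ is the *overlap*. Fix weights $a_J\ge0$, $J\subset I$, with $a_\varnothing=0$ and sum $1$. We write
$$\mathcal P_A=\{J\subset A:a_J>0\},\qquad \mathcal P=\mathcal P_I,\qquad a(\mathcal S)=\sum_{J\in\mathcal S}a_J,\qquad \alpha(A)=a(\mathcal P_A).$$
The Hamiltonian is
$$X_\sigma=\sum_{J\in\mathcal P}X^J_{\sigma_J},\tag{1}$$
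with independent centered Gaussians $X^J_{\sigma_J}$ of variance $a_JN$. Its covariance is $N\alpha(\sigma\wedge\sigma')$, and
$$\alpha(A\cup A')+\alpha(A\cap A')\ge\alpha(A)+\alpha(A').\tag{2}$$
For a probability $\mu$ on $\Sigma$ and $\beta>0$, set
$$Z_N(\beta,\mu)=\sum_\sigma\mu(\sigma)e^{\beta X_\sigma},\qquad f_N(\beta,\mu)=\frac1N\mathbb E\log Z_N(\beta,\mu).$$
The Gibbs measure is $\mathcal G(\sigma)=\mu(\sigma)e^{\beta X_\sigma}/Z_N(\beta,\mu)$. We omit $\mu$ from the notation when it is uniform on $\Sigma$.

A *chain* $\mathbf T$ is a sequence $\varnothing=A_0\subset A_1\subset\dots\subset A_K=I$, repetitions being allowed. Put $\hat a_k=\alpha(A_k)-\alpha(A_{k-1})$. For a set function $h\ge0$, let
$$f(\mathbf T,\beta,h)=\sup\Big\{\sum_{k}\Big(\beta t_k-\frac{t_k^2}2\Big)\hat a_k:\ t_k\ge0,\ \sum_{j\le k}\frac{t_j^2}2\hat a_j\le h(A_k)\text{ for all }k\Big\},\tag{3}$$
and $\Phi(\beta,h)=\min_{\mathbf T}f(\mathbf T,\beta,h)$. For increasing $h$, (3) is the limiting free energy of a GREM with variances $\hat a_kN$ and $e^{Nh(A_k)}$ nodes on level $k$ ([4], Lemma 5). Finally, for a probability $\nu$ on $\Sigma$, set
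$$h_\nu(A)=-\frac1N\log\max_{\tau\in\Sigma_A}\nu(\sigma_A=\tau),\qquad D(\nu|\mu)=\frac1N\log\max_{\sigma:\nu(\sigma)>0}\frac{\nu(\sigma)}{\mu(\sigma)}\in[0,\infty].$$

THEOREM 1. *There is a constant $C$, depending only on $\beta$, such that for all $n\le N$, all sets $\Sigma^i$, all weights and all $\mu$,*
$$\Big|f_N(\beta,\mu)-\sup_\nu\Big\{\min_{\mathbf T}f(\mathbf T,\beta,h_\nu)-D(\nu|\mu)\Big\}\Big|\le C\Big(\frac nN\Big)^{1/4}.\tag{4}$$
*If every marginal of $\mu$ is uniform on its support, the supremum is attained at $\nu=\mu$.*

Since $\mu$ is arbitrary, any deterministic potential and any hard constraint are allowed. The second assertion applies, for instance, to the uniform measure on a linear code or on the configurations with distinct components. For fixed $n$ and the uniform measure on $\Sigma$, it gives the formula of [4]. We do not claim that the exponent $1/4$ is optimal, but the range $n=o(N)$ is, as the next result shows.

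Let $g_1,g_2,\dots$ be independent standard Gaussians, and put
$$\delta(q)=\sqrt{2\log q}-\mathbb E\max_{s\le q}g_s .$$
It is classical that $\delta(q)\sim\log\log q/(2\sqrt{2\log q})$ ([9], Section 28.6).

THEOREM 2. *Let $q_i=|\Sigma^i|\ge2$ and $|\Sigma|=2^N$. Put $h(A)=N^{-1}\log|\Sigma_A|$ and $f(\beta)=\Phi(\beta,h)$. Then $f_N(\beta)\le f(\beta)$, and*
$$\sup_{(a_J)}\ \sup_{\beta>0}\ \frac{f(\beta)-f_N(\beta)}\beta=\Big(\frac1N\sum_{i=1}^n\delta(q_i)^2\Big)^{1/2}.\tag{5}$$
*For fixed $\beta>0$ and any sequence of such spaces with $N\to\infty$, the difference $f(\beta)-f_N(\beta)$ tends to $0$ uniformly in the weights if and only if $n=o(N)$.*

If all $q_i$ equal $q$, the right-hand side of (5) is of order $\log\log q/\log q$ for large $q$, whatever $n$ is. This covers spins with many states interacting along an arbitrary graph.

For the third result we recall the optimal chain of [4]. Let $h(A)=\sum_{i\in A}h_i$ with $h_i>0$. Starting from $A_0=\varnothing$, define
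$$\frac{\beta_k^2}2=\min_{A\supsetneq A_{k-1}}\frac{h(A)-h(A_{k-1})}{\alpha(A)-\alpha(A_{k-1})},\tag{6}$$
and let $A_k$ be the largest minimizer. By [4], Section 3, there is a minimizer containing all others, the recursion ends with $A_K=I$, and $\beta_1<\dots<\beta_K$. The value $\beta_K=\infty$ occurs only if some component lies in no $J\in\mathcal P$. For $A\subset I\setminus A_{k-1}$, put $\mathcal Q_k(A)=\mathcal P_{A\cup A_{k-1}}\setminus\mathcal P_{A_{k-1}}$. Then
$$a(\mathcal Q_k(A))\le 2h(A)/\beta_k^2,\qquad\text{with equality for }A=A_k\setminus A_{k-1}.\tag{7}$$
A nonempty $A$ for which equality holds is called *$k$-critical*.

Now fix $n$, the weights, and $\gamma_i>0$ with sum $1$. Let $N\in\mathbb N$, $|\Sigma^i|=\lceil2^{\gamma_iN}\rceil$, $h_i=\gamma_i\log2$ and $f(\beta)=\Phi(\beta,h)$. Components lying in no $J\in\mathcal P$ do not affect $Z_N(\beta)$, and we assume there are none.

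Join two elements of $A_k\setminus A_{k-1}$ if they lie in a common $J\in\mathcal P_{A_k}$. The connected components of this graph are the *blocks* of level $k$. For such a block $B$, put $\beta_B=\beta_k$, $\mathcal Q(B)=\mathcal Q_k(B)$ and $\alpha_B=a(\mathcal Q(B))$. The families $\mathcal Q(B)$ partition $\mathcal P$, so (7) forces $h(B)=\beta_B^2\alpha_B/2$. Let $\preceq$ be the partial order on blocks generated by the rule that $B'\preceq B$ if some $J\in\mathcal Q(B)$ meets $B'$. Note that $B'\prec B$ implies $\beta_{B'}<\beta_B$.

Let $Y_J$ be independent centered Gaussians of variance $a_J$, and write $Y^{\mathcal S}=\sum_{J\in\mathcal S}Y_J$. For a block $B$ of level $k$, set
$$\kappa_B=\mathbb P\big(Y^{\mathcal Q_k(A)}<0\text{ for all $k$-critical }A\subsetneq B\ \big|\ Y^{\mathcal Q(B)}=0\big).$$
Set also $\kappa(\beta_k)=\mathbb P(Y^{\mathcal Q_k(A)}<0$ for all $k$-critical $A)$, and $\kappa(\beta)=1$ for all other $\beta$. These constants are positive (Lemma 9).

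To each block $B$ and each family of positive integers $(i_{B'})_{B'\prec B}$, attach an independent Poisson process on $\mathbb R$ with intensity $\kappa_B\beta_Be^{-\beta_Bx}dx$. For a multi-index $\mathbf i=(i_B)$, let $\xi^B_{\mathbf i}$ be the $i_B$th largest point of the process attached to $B$ and $(i_{B'})_{B'\prec B}$. For a total order this is Ruelle's cascade [17]. With $\mathcal B_\beta=\{B:\beta_B<\beta\}$, define
$$w_{\mathbf i}=\exp\Big(\beta\sum_{B\in\mathcal B_\beta}\xi^B_{\mathbf i}\Big),\qquad W(\beta)=\sum_{\mathbf i\in\mathbb N^{\mathcal B_\beta}}w_{\mathbf i},$$
so that $W(\beta)=1$ if $\mathcal B_\beta$ is empty. Let $\mathbf i\wedge\mathbf i'$ be the union of those $B\in\mathcal B_\beta$ for which $i_{B'}=i'_{B'}$ for all $B'\preceq B$. The centerings are
$$u_B=\beta_B\alpha_BN-\frac{\log(\beta_B\sqrt{2\pi\alpha_BN})}{\beta_B},\qquad m_N=Nf(\beta)-\sum_{B\in\mathcal B_\beta}\frac\beta{\beta_B}\log\big(\beta_B\sqrt{2\pi\alpha_BN}\big).$$

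THEOREM 3. *In this setting, the following hold for every $\beta>0$.*

(a) *$\log Z_N(\beta)-m_N$ converges in law to the integrable variable $\log(\kappa(\beta)W(\beta))$, and*
$$Nf_N(\beta)=m_N+\log\kappa(\beta)+\mathbb E\log W(\beta)+o(1).$$

(b) *Under $\mathbb E\mathcal G^{\otimes r}$, the overlaps $(\sigma^s\wedge\sigma^t)_{s<t\le r}$ converge in law to $(\mathbf i^s\wedge\mathbf i^t)_{s<t\le r}$, where, given the cascade, the $\mathbf i^s$ are independent with law $w_{\mathbf i}/W(\beta)$.*

(c) *Let $d(\sigma,\sigma')=\|X_\sigma-X_{\sigma'}\|_{L^2}$. Then*
$$\mathbb E\mathcal G^{\otimes3}\big(d(\sigma^1,\sigma^3)\le\max(d(\sigma^1,\sigma^2),d(\sigma^2,\sigma^3))\big)\to1$$
*if and only if $\mathcal B_\beta$ is totally ordered.*

(d) *The point process of the energies $X_\sigma-\sum_Bu_B$ converges in law to that of the points $\sum_B\xi^B_{\mathbf i}$, both sums running over all blocks.*

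For the GREM, results of this type are due to Bovier and Kurkova [8]. In the irreducible case there is one block per level and the order is total. The limit objects, including the constants $\kappa_B$, are then those of [5].

We now describe the proofs and the origin of their ideas. For Theorem 1 we cut $\mu$ into $e^{o(N)}$ pieces, on which a chain bound and a second moment bound agree. The second moment argument descends from [4], and its hypothesis is a form of the spread condition used in [11]. The cutting is related to the partitions into nearly uniform parts of [1], but we regularize only along one chain, which is what permits $n=o(N)$. Theorem 2 rests on Gaussian comparison, a tool used for hierarchical models in [8]. Here we compare with a sum of independent random energy models (REMs), whose variances form a lexicographically optimal base in the sense of Fujishige [12]. Theorem 3 uses truncation on critical sets, as in [5, 8], and fractional moments.

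Two examples with $n=3$ and $\gamma_i=1/3$ show the mechanisms. First, give weight $1/3$ to each of $\{1,2\}$, $\{1,3\}$, $\{2,3\}$. The covariance lies between that of a single REM and that of a sum of three independent REMs of variance $N/3$, one for each component. These two models have the same limiting free energy, which determines $f$.

Second, take $a_{\{1\}}=a_{\{2\}}=2/5$ and $a_{\{1,2,3\}}=1/5$. Then $A_1=\{1,2\}$, and the incomparable blocks $\{1\}$ and $\{2\}$ lie below the block $\{3\}$. For $\beta>\beta_1$ the Gibbs measure is not ultrametric, and the first level contributes twice the logarithmic correction that it does in the optimal GREM.

**2. Moment estimates.** In this section and the next, $\varepsilon=(n/N)^{1/4}\le1$, and $C$ denotes constants depending only on $\beta$. If $F$ is a $\lambda$-Lipschitz function of independent standard Gaussians, then for $t\ge0$
$$\mathbb Ee^{t(F-\mathbb EF)}\le e^{t^2\lambda^2/2},\qquad \mathbb P(F\ge\mathbb EF+t)\le e^{-t^2/2\lambda^2}\tag{8}$$
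([6], Theorems 5.5 and 5.6). This applies to $\pm\log Z_N(\beta,\nu)$ with $\lambda=\beta\sqrt N$. In particular, the free energy is self-averaging, uniformly in all parameters.

For $\theta\in[0,\beta]^{\mathcal P}$, put
$$c_\theta(A)=\frac12\sum_{J\in\mathcal P_A}\theta_J^2a_J,\qquad \psi(\theta)=\sum_{J\in\mathcal P}\Big(\beta\theta_J-\frac{\theta_J^2}2\Big)a_J,\qquad H^A_\sigma=\sum_{J\in\mathcal P_A}\theta_JX^J_{\sigma_J}.$$
The variance of $H^A_\sigma$ is $2Nc_\theta(A)\le\beta^2N$.

LEMMA 4. *Let $\eta\ge0$. If $c_\theta(A)\le h_\nu(A)+\eta$ for all $A\subset I$, then $f_N(\beta,\nu)\ge\psi(\theta)-C(\varepsilon+\sqrt\eta)$.*

PROOF. Let $p_\sigma=\exp(H^I_\sigma-Nc_\theta(I))$ and $y=2\sqrt{nN}=2\varepsilon^2N$. Let $G_\sigma$ be the event that
$$X_\sigma\ge N\sum_J\theta_Ja_J-y\qquad\text{and}\qquad H^A_\sigma\le2Nc_\theta(A)+\beta y\quad\text{for all }A\ne\varnothing.$$
Under the measure $p_\sigma\,d\mathbb P$, the variable $X^J_{\sigma_J}$ is shifted by $\theta_Ja_JN$. Each of the $2^n$ conditions then fails with probability at most $e^{-2n}$. Hence $M=\sum_\sigma\nu(\sigma)p_\sigma1_{G_\sigma}$ satisfies $\mathbb EM\ge1/2$.

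If $\sigma\wedge\sigma'=A$, then $H^I_{\sigma'}-H^A_\sigma$ is independent of $(X^J_{\sigma_J})_J$. Integrating it out and using the bound on $H^A_\sigma$ gives
$$\mathbb E[p_\sigma1_{G_\sigma}p_{\sigma'}]\le e^{Nc_\theta(A)+\beta y}.$$
As $\nu^{\otimes2}(\sigma\wedge\sigma'=A)\le e^{-Nh_\nu(A)}$, we get $\mathbb EM^2\le2^ne^{N\eta+\beta y}$. The Paley–Zygmund inequality yields
$$\mathbb P(M\ge1/4)\ge2^{-n-4}e^{-N\eta-\beta y}\ge e^{-N(\eta+C\varepsilon^2)}.$$
On $G_\sigma$ we have $e^{\beta X_\sigma}\ge p_\sigma e^{N\psi(\theta)-2\beta y}$, so $Z_N(\beta,\nu)\ge Me^{N\psi(\theta)-2\beta y}$. Comparison with (8) gives
$$\mathbb E\log Z_N(\beta,\nu)\ge N\psi(\theta)-2\beta y-\log4-\beta N\sqrt{2(\eta+C\varepsilon^2)}.\qquad\square$$

LEMMA 5. *Let $\mathbf T=(A_0,\dots,A_{L+1})$ be a chain and $0<t_1\le\dots\le t_{L+1}=\beta$. Put*
$$b_k=\frac12\sum_{j\le k}t_j^2\hat a_j,\qquad\Psi=\sum_{j=1}^{L+1}\Big(\beta t_j-\frac{t_j^2}2\Big)\hat a_j .$$

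(a) *If $h(A_k)\le b_k$ for $1\le k\le L$, then $f(\mathbf T,\beta,h)\le\Psi$.*

(b) *If the support $S$ of $\nu$ has at most $e^{Nb_k}$ distinct projections to $\Sigma_{A_k}$ for $1\le k\le L$, then $f_N(\beta,\nu)\le\Psi$.*

PROOF. Let $\rho_k=\beta/t_k-\beta/t_{k+1}\ge0$, so that $\sum_{k=j}^L\rho_k=\beta/t_j-1$.

(a) Let $(s_j)$ be admissible in (3). We have $\beta s_j-s_j^2/2\le\beta t_j/2+(\beta/t_j-1)s_j^2/2$. Summing by parts, the value of $(s_j)$ is at most $\sum_j\beta t_j\hat a_j/2+\sum_{k\le L}\rho_kb_k=\Psi$.

(b) Take $\theta_J=t_k$ on $\mathcal P_{A_k}\setminus\mathcal P_{A_{k-1}}$. Then $\beta X_\sigma=H^I_\sigma+\sum_{k\le L}\rho_kH^{A_k}_\sigma$. The maximum of $H^{A_k}$ over $S$ involves at most $e^{Nb_k}$ Gaussians of variance $2Nb_k$, so its mean is at most $2Nb_k$. Applying Jensen's inequality to the term $H^I$, we get
$$f_N(\beta,\nu)\le b_{L+1}+2\sum_{k\le L}\rho_kb_k=\Psi.\qquad\square$$

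**3. The optimization problem.** We first check that $\Phi$ is stable under small violations of the constraints.

LEMMA 6. *Let $\eta\ge0$. If $c_\theta(A)\le h(A)+\eta$ for all $A$, then $\Phi(\beta,h)\ge\psi(\theta)-\beta\sqrt{2\eta}$.*

PROOF. Fix a chain. Let $x_k$ and $x'_k$ be the increments along it of $c_\theta$ and of $(c_\theta-\eta)^+$, respectively. Then $0\le x_k'\le x_k$ and $\sum_k(x_k-x'_k)\le\eta$. Numbers $t_k\ge0$ with $t_k^2\hat a_k/2=x'_k$ are admissible in (3). Their value is
$$\sum_k\big(\beta\sqrt{2x'_k\hat a_k}-x'_k\big)\ge\sum_k\big(\beta\sqrt{2x_k\hat a_k}-x_k\big)-\beta\sum_k\sqrt{2(x_k-x'_k)\hat a_k}.$$
By the Cauchy–Schwarz inequality, the first sum on the right is at least $\psi(\theta)$, and the second is at most $\sqrt{2\eta}$. □

The main step is that every measure has a large piece on which Lemmas 4 and 5 match.

PROPOSITION 7. *For every probability $\nu$ on $\Sigma$, there is a subset $S$ of its support with $\nu(S)\ge e^{-C\varepsilon^2N}$ such that $\nu_S=\nu(\cdot|S)$ satisfies*
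$$\Phi(\beta,h_\nu)-C\varepsilon\le f_N(\beta,\nu_S)\le\Phi(\beta,h_{\nu_S})+C\varepsilon .$$

PROOF. For $\sigma$ in the support, let $\nu_A(\sigma)=\nu(\{\sigma':\sigma'_A=\sigma_A\})$ and $\iota_\sigma(A)=-N^{-1}\log\nu_A(\sigma)$. For any $A,A'$, the $\nu$-mean of $\nu_A\nu_{A'}/(\nu_{A\cup A'}\nu_{A\cap A'})$ is at most $1$, because $\nu_A\nu_{A'}/\nu_{A\cap A'}$ is a probability on $\Sigma_{A\cup A'}$. Put $s=(n+1)N^{-1}\log4$. By Markov's inequality and a union bound over the $4^n$ pairs, the set $\Gamma$ of those $\sigma$ for which
$$\iota_\sigma(A\cup A')+\iota_\sigma(A\cap A')\le\iota_\sigma(A)+\iota_\sigma(A')+s\qquad\text{for all }A,A'\tag{9}$$
has $\nu(\Gamma)\ge3/4$.

Let $L=\lceil1/\varepsilon\rceil$, $t_k=k\beta/L$ for $0\le k\le L$, and $t_{L+1}=\beta$. We attach a chain to each $\sigma\in\Gamma$. Put $A_0=\varnothing$ and $A_{L+1}=I$. For $1\le k\le L$, let $A_k$ be a minimizer of $\iota_\sigma(A)-t_k^2\alpha(A)/2$ among the sets $A\supset A_{k-1}$. There are at most $(L+1)^n$ such chains. So one of them, $\mathbf T$, is attached to all elements of a set $S\subset\Gamma$ with $\nu(S)\ge\frac12(L+1)^{-n}$. Define $b_k$ and $\Psi$ as in Lemma 5, and let $\sigma\in S$.

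Comparing $A_k$ with $A_{k-1}$ and summing gives $\iota_\sigma(A_k)\le b_k$ for $k\le L$. Hence $h_\nu(A_k)\le b_k$, and $S$ has at most $e^{Nb_k}$ projections to $\Sigma_{A_k}$. By Lemma 5,
$$\Phi(\beta,h_\nu)\le\Psi,\qquad f_N(\beta,\nu_S)\le\Psi.\tag{10}$$

For the reverse bounds, take $\theta_J=t_k$ on $\mathcal P_{A_{k+1}}\setminus\mathcal P_{A_k}$, $0\le k\le L$. Then $\psi(\theta)\ge\Psi-\beta^2/L$. Let $A\subset I$ and $E=A\cap A_{k+1}$. We use (9), then the minimality of $A_k$ (or $\iota_\sigma\ge0$ if $k=0$), and then (2):
$$\begin{aligned}\iota_\sigma(E)-\iota_\sigma(E\cap A_k)&\ge\iota_\sigma(E\cup A_k)-\iota_\sigma(A_k)-s\\&\ge\tfrac12t_k^2\big(\alpha(E\cup A_k)-\alpha(A_k)\big)-s\\&\ge\tfrac12t_k^2\big(\alpha(E)-\alpha(E\cap A_k)\big)-s\\&=c_\theta(A\cap A_{k+1})-c_\theta(A\cap A_k)-s .\end{aligned}$$
Summing over $k$ gives $\iota_\sigma(A)\ge c_\theta(A)-(L+1)s$ for all $\sigma\in S$. Therefore $c_\theta\le h_{\nu_S}+\eta$, where
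$$\eta=(L+1)s-N^{-1}\log\nu(S)\le CLn/N\le C\varepsilon^2.$$
By Lemmas 4 and 6, both $f_N(\beta,\nu_S)$ and $\Phi(\beta,h_{\nu_S})$ are at least $\Psi-C\varepsilon$. Together with (10), this proves the claim. □

PROOF OF THEOREM 1. Given $\nu$ with $D(\nu|\mu)<\infty$, take $S$ from Proposition 7. Since $\mu\ge e^{-ND(\nu|\mu)}\nu(S)\nu_S$, we obtain
$$f_N(\beta,\mu)\ge\Phi(\beta,h_\nu)-D(\nu|\mu)-C\varepsilon.$$

For the upper bound, write $Z=Z_N(\beta,\mu)$ and $\bar{\mathcal G}=\mathbb E\mathcal G$. On the support of $\mu$, Jensen's inequality gives
$$\frac{\bar{\mathcal G}(\sigma)}{\mu(\sigma)}\le\mathbb E\exp\Big(\beta X_\sigma-\beta\sum_\tau\mu(\tau)X_\tau\Big)\le e^{2\beta^2N}.$$
Moreover, the set $\{\bar{\mathcal G}/\mu<e^{-1}\}$ has $\bar{\mathcal G}$-measure at most $e^{-1}$. So for some integer $j\in[-1,2\beta^2N]$, the set $\Lambda=\{e^j\le\bar{\mathcal G}/\mu<e^{j+1}\}$ satisfies $\bar{\mathcal G}(\Lambda)\ge(4\beta^2N+4)^{-1}$.

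Apply Proposition 7 to $\bar{\mathcal G}(\cdot|\Lambda)$. As $\varepsilon^2N\ge\sqrt N$, we obtain $S\subset\Lambda$ with $\bar{\mathcal G}(S)\ge e^{-C\varepsilon^2N}$ such that $\nu=\bar{\mathcal G}(\cdot|S)$ satisfies $f_N(\beta,\nu)\le\Phi(\beta,h_\nu)+C\varepsilon$. On $S$, the ratio $\nu/\mu$ varies by a factor of at most $e$, so $\mu\le e^{1-ND(\nu|\mu)}\nu$ there. Hence $Z_S=\sum_{\sigma\in S}\mu(\sigma)e^{\beta X_\sigma}$ satisfies
$$N^{-1}\mathbb E\log Z_S\le\Phi(\beta,h_\nu)-D(\nu|\mu)+C\varepsilon.$$
The function $\log(Z_S/Z)$ is nonpositive and $2\beta\sqrt N$-Lipschitz. By (8),
$$e^{-C\varepsilon^2N}\le\mathbb E\frac{Z_S}Z\le\mathbb E\Big(\frac{Z_S}Z\Big)^\varepsilon\le\exp\Big(\varepsilon\,\mathbb E\log\frac{Z_S}Z+2\beta^2\varepsilon^2N\Big).$$
Thus $\mathbb E\log Z\le\mathbb E\log Z_S+C\varepsilon N$, and (4) follows.

Finally, suppose the marginals of $\mu$ are uniform on their supports. Then $D(\nu|\mu)<\infty$ implies $h_\nu\le h_\mu$. As $\Phi$ is increasing in $h$ and $D\ge0$, the choice $\nu=\mu$ is optimal. □

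**4. Comparison with independent REMs.** For $q\ge2$, put $\bar b=\sqrt{2\log q}$. Let $\phi(b,q)=b^2/2$ for $0\le b\le\bar b$, and $\phi(b,q)=b\bar b-\log q$ for $b\ge\bar b$. Set
$$r(b,q)=\phi(b,q)-\mathbb E\log\Big(\frac1q\sum_{s\le q}e^{bg_s}\Big).$$

LEMMA 8. *For $b>0$ we have $0<r(b,q)\le b\,\delta(q)$. Moreover, $r$ is increasing in $b$, and $r(b,q)/b\to\delta(q)$ as $b\to\infty$.*

PROOF. Let $z(b)=\sum_se^{bg_s}$. For $b\ge\bar b$, the bounds $e^{b\max g_s}\le z(b)\le qe^{b\max g_s}$ give $b\delta(q)-\log q\le r(b,q)\le b\delta(q)$. In this range also $\partial_br\ge\delta(q)$.

For $b\le\bar b$, Gaussian integration by parts gives $\partial_br=b\,\mathbb E[z(2b)/z(b)^2]$. This is positive, and it is increasing because $\log z$ is convex. So $r$ is convex on $[0,\bar b]$ and vanishes at $0$. Hence $0<r(b,q)/b\le r(\bar b,q)/\bar b\le\delta(q)$. □

PROOF OF THEOREM 2. Use the chain (6), and put $t_k=\min(\beta,\beta_k)$. For $i\in A_k\setminus A_{k-1}$, set $v_i=2h_i/\beta_k^2$. A set $J\in\mathcal P_A$ which lies in $\mathcal P_{A_k}\setminus\mathcal P_{A_{k-1}}$ belongs to $\mathcal Q_k((A\cap A_k)\setminus A_{k-1})$. Hence (7) gives
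$$\alpha(A)\le\sum_{i\in A}v_i\quad\text{for all }A,\qquad\sum_{i\in I}v_i=1.\tag{11}$$
In the same way, the choice $\theta_J=t_k$ on $\mathcal P_{A_k}\setminus\mathcal P_{A_{k-1}}$ satisfies $c_\theta\le h$. So Lemma 6 gives $f(\beta)\ge\psi(\theta)$.

Now apply Lemma 5 to the chain consisting of $\varnothing$, the $A_k$ with $\beta_k<\beta$, and $I$. Here $b_k=h(A_k)$ and $\Psi=\psi(\theta)$. We obtain
$$f_N(\beta)\le f(\beta)=\sum_k\Big(\beta t_k-\frac{t_k^2}2\Big)\hat a_k=\frac1N\sum_i\phi\big(\beta\sqrt{Nv_i},q_i\big).\tag{12}$$

The Slepian–Kahane inequality [14] states that, among centered Gaussian vectors with given variances, $\mathbb E\log\sum_\sigma e^{\beta X_\sigma}$ is nonincreasing in the covariances. Let $X'_\sigma=\sum_i\sqrt{Nv_i}\,g^i_{\sigma_i}$, with independent standard Gaussians $g^i_s$. By (11), $X'$ has the same variances as $X$, and its covariances are at least as large. Its partition function factorizes. Therefore, by (12), Lemma 8 and the Cauchy–Schwarz inequality,
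$$f(\beta)-f_N(\beta)\le\frac1N\sum_ir\big(\beta\sqrt{Nv_i},q_i\big)\le\frac\beta{\sqrt N}\sum_i\sqrt{v_i}\,\delta(q_i)\le\beta\Big(\frac1N\sum_i\delta(q_i)^2\Big)^{1/2}.\tag{13}$$

If only singletons have positive weight, (11) forces $v_i=a_{\{i\}}$, and the first inequality in (13) is an equality. Taking $a_{\{i\}}$ proportional to $\delta(q_i)^2$ and letting $\beta\to\infty$ proves (5).

Since $\delta$ is bounded, $n=o(N)$ implies uniform convergence. Conversely, suppose that $n\ge cN$ along a subsequence. At least $n/2$ indices then have $q_i\le2^{2/c}$. Spread the weight equally over the corresponding singletons. As $n\le N$, each of them has $Nv_i\ge1$. Hence
$$f(\beta)-f_N(\beta)\ge\frac c2\min_{2\le q\le2^{2/c}}r(\beta,q)>0.\qquad\square$$

**5. The fluctuations.** We now work in the setting of Theorem 3. Constants may depend on all fixed parameters, and we drop the level $k$ from the notation when it is clear. For $\mathcal S\subset\mathcal P$, write $X^{\mathcal S}_\sigma=\sum_{J\in\mathcal S}X^J_{\sigma_J}$.

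LEMMA 9. *The constants $\kappa(\beta)$ and $\kappa_B$ are positive.*

PROOF. The event defining $\kappa(\beta_k)$ holds when all $Y_J$ are negative. For $\kappa_B$, it suffices to find $y\in\mathbb R^{\mathcal Q(B)}$ whose total sum is $0$ and whose sum over $\mathcal Q(A)$ is negative for every critical $A\subsetneq B$.

The function $h(A)-\beta_B^2a(\mathcal Q(A))/2$ is nonnegative and, by (2), submodular. So a nonempty intersection of critical sets is critical. For $J\in\mathcal Q(B)$, let $\bar J$ be the smallest critical set containing $J\cap B$. With $e_J$ the unit vectors, put
$$y=\sum_{J\in\mathcal Q(B)}\ \sum_{J'\in\mathcal Q(\bar J)}(e_J-e_{J'}).$$
Let $A\subsetneq B$ be critical. If $J\in\mathcal Q(A)$, then $\mathcal Q(\bar J)\subset\mathcal Q(A)$. So no term contributes positively to the sum over $\mathcal Q(A)$.

Since $B$ is connected, some $J\in\mathcal Q(B)$ meets both $A$ and $B\setminus A$. Then $A\cap\bar J$ is critical, so there is $J'\in\mathcal Q(A\cap\bar J)$. The pair $(J,J')$ contributes $-1$. □

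For a block $B$ of level $k$, the variable $\bar X^B=X^{\mathcal Q(B)}-u_B$ is a function of $(\omega,\tau)\in\Sigma_{A_{k-1}}\times\Sigma_B$. Its density at $x$ is
$$e^{-Nh(B)}\beta_Be^{-\beta_Bx}\exp\Big(-\frac{(x+u_B-\beta_B\alpha_BN)^2}{2\alpha_BN}\Big).\tag{14}$$
If $A$ is $k$-critical and $\omega\in\Sigma_{A_{k-1}}$ is fixed, a union bound over $\Sigma_A$ gives
$$\mathbb P\Big(\max_{\tau\in\Sigma_A}X^{\mathcal Q(A)}_{\omega,\tau}>\beta_ka(\mathcal Q(A))N\Big)=O(N^{-1/2}).\tag{15}$$

PROPOSITION 10. *Let $B$ be a block of level $k$, and let $\omega^1,\dots,\omega^r\in\Sigma_{A_{k-1}}$ depend arbitrarily on $N$. Assume that for all $s\ne t$, some $J\in\mathcal Q(B)$ has $\omega^s_{J\setminus B}\ne\omega^t_{J\setminus B}$. Fix $R>0$, and call $(s,\tau)$ high if $\bar X^B(\omega^s,\tau)\ge-R$.*

*Then the $r$ point processes $(\bar X^B(\omega^s,\tau))_{\tau\in\Sigma_B}$, restricted to $[-R,\infty)$, converge to independent Poisson processes with intensity $\kappa_B\beta_Be^{-\beta_Bx}dx$. With probability tending to $1$, any two distinct high pairs $(s,\tau)$, $(t,\tau')$ satisfy $\tau\wedge\tau'=\varnothing$.*

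PROOF. For $\mathcal S\subset\mathcal Q(B)$, let $y_{\mathcal S}=-N^{1/4}$ if $\mathcal S=\mathcal Q(A)$ for a critical $A\subsetneq B$, and $y_{\mathcal S}=N^{2/3}$ otherwise. Call $(s,\tau)$ *regular* if
$$X^{\mathcal S}_{\omega^s,\tau}-\beta_Ba(\mathcal S)N\le y_{\mathcal S}\qquad\text{for all }\mathcal S\subset\mathcal Q(B).\tag{16}$$
Given $\bar X^B=x$, the variables $X^J-\beta_Ba_JN$ are distributed as
$$\sqrt NY'_J+\frac{a_J}{\alpha_B}\big(x+O(\log N)\big),$$
where the $O(\log N)$ term is deterministic and $Y'$ is $Y$ conditioned on $Y^{\mathcal Q(B)}=0$. For critical $A\subsetneq B$, the sum of $Y'$ over $\mathcal Q(A)$ is nondegenerate, since $0<a(\mathcal Q(A))<\alpha_B$. So for fixed $x$, the conditional probability of regularity tends to $\kappa_B$. By (14) and dominated convergence, the expected number of regular points of each process in an interval $\Delta\subset[-R,\infty)$ tends to $\kappa_B\int_\Delta\beta_Be^{-\beta_Bx}dx$.

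Outside the events in (15), a pair can be irregular in only two ways. The left side of (16) either lies in $[-N^{1/4},0]$ for some $\mathcal S=\mathcal Q(A)$ with $A\subsetneq B$ critical, or exceeds $N^{2/3}$ for some $\mathcal S$. For fixed $x$, the conditional probability of this tends to $0$. Using (14) again, all high pairs are regular with probability tending to $1$.

Next, let $(s,\tau)\ne(t,\tau')$ with $A=\tau\wedge\tau'\ne\varnothing$. Let $\mathcal S\subset\mathcal Q(A)$ consist of those $J$ for which the two pairs use the same variable. Then $\mathcal S\ne\mathcal Q(B)$: this follows from (7) if $A\ne B$, and from the hypothesis if $A=B$.

Condition on the variables of $(s,\tau)$, and suppose that this pair is regular. For $(t,\tau')$ to be high, an independent Gaussian of variance $(\alpha_B-a(\mathcal S))N$ must exceed $u_B-R-\beta_Ba(\mathcal S)N-y_{\mathcal S}$. By Chernoff's bound with parameter $\beta_B$, the probability of this is at most
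$$\exp\big(-\tfrac12\beta_B^2(\alpha_B-a(\mathcal S))N+\beta_By_{\mathcal S}+O(\log N)\big).$$
For given $A$ there are $O(e^{N(h(B)-h(A))})$ choices of $(t,\tau')$, and the expected number of high $(s,\tau)$ is bounded. So the expected number of regular high couples with given $A$ and $\mathcal S$ is at most
$$\exp\Big(-N\big[h(A)-\tfrac12\beta_B^2a(\mathcal S)\big]+\beta_By_{\mathcal S}+O(\log N)\Big).\tag{17}$$
By (7), the bracket is nonnegative. It vanishes only if $A$ is critical and $\mathcal S=\mathcal Q(A)$, and in that case $A\ne B$ and $y_{\mathcal S}=-N^{1/4}$. Thus (17) tends to $0$ in all cases. This proves the last assertion.

For the Poisson convergence we use [3], Theorem 2. Let $\chi_x$ be finitely many indicators, each independent of the family $(\chi_z)_{z\notin\mathcal N_x}$, where $x\in\mathcal N_x$. The theorem bounds their total variation distance from independent Poisson variables with the same means by
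$$4\sum_x\sum_{z\in\mathcal N_x}\mathbb E\chi_x\,\mathbb E\chi_z+4\sum_x\sum_{z\in\mathcal N_x\setminus\{x\}}\mathbb E\chi_x\chi_z .$$
Partition $[-R,\infty)$ into finitely many intervals $\Delta$. Let $\chi_{(s,\tau,\Delta)}$ indicate that $(s,\tau)$ is regular with value in $\Delta$. Declare two indices neighbors if $\tau\wedge\tau'\ne\varnothing$. The independence hypothesis holds because every $J\in\mathcal Q(B)$ meets $B$. The first sum is $O(\sum_{i\in B}|\Sigma^i|^{-1})$, and the second tends to $0$ by (17). □

We turn to the levels with $\beta_k\ge\beta$. Let $\ell$ be the number of $k$ with $\beta_k<\beta$. For $\omega\in\Sigma_{A_\ell}$ and $\tau\in\Sigma_{I\setminus A_\ell}$, put
$$p_\omega(\tau)=\exp\Big(\beta X^{\mathcal P\setminus\mathcal P_{A_\ell}}_{\omega,\tau}-\frac{\beta^2N}2(1-\alpha(A_\ell))\Big).$$
Let $U(\omega)$ be the average of $p_\omega(\tau)$ over $\tau$, and let $\pi_\omega$ be the probability proportional to $p_\omega$. Note that $\mathbb EU(\omega)=1$, and that the law of $p_\omega$ does not depend on $\omega$.

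LEMMA 11. *In probability, $U(\omega)\to\kappa(\beta)$, and $\sum_{s\in\Sigma^i}\pi_\omega(\tau_i=s)^2\to0$ for every $i\notin A_\ell$.*

PROOF. If $\ell=K$, there is nothing to prove. Otherwise write $\mathcal Q=\mathcal Q_{\ell+1}$, and recall that $\beta\le\beta_{\ell+1}$. For nonempty $A\subset I\setminus A_\ell$, we have $\beta^2a(\mathcal Q(A))/2\le h(A)$ by (7). Call $A$ *tight* if equality holds, which means that $\beta=\beta_{\ell+1}$ and $A$ is critical. Let $y_A=-N^{1/4}$ for tight $A$, and $y_A=N^{2/3}$ otherwise.

Let $G_\tau$ be the event that $X^{\mathcal Q(A)}_{\omega,\tau}\le\beta a(\mathcal Q(A))N+y_A$ for all such $A$. Let $U'$ be the average of $p_\omega(\tau)1_{G_\tau}$ over $\tau$. Under $p_\omega(\tau)\,d\mathbb P$, the relevant $X^J$ are distributed as $\beta a_JN+\sqrt NY_J$. Hence $\mathbb EU'\to\kappa(\beta)$.

Pairs with $\tau\wedge\tau'=\varnothing$ are independent. As in Lemma 4, the pairs with $\tau\wedge\tau'=A\ne\varnothing$ contribute to $\mathbb E(U')^2$ at most
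$$\exp\big(-Nh(A)+\tfrac12\beta^2a(\mathcal Q(A))N+\beta y_A\big)\to0.\tag{18}$$
So $U'\to\kappa(\beta)$ in $L^2$.

Now discard the events in (15) for the tight sets. On their complement, the mean of $U(\omega)-U'$ is at most the probability that $Y^{\mathcal Q(A)}\in[-N^{-1/4},0]$ for some tight $A$, or $Y^{\mathcal Q(A)}>N^{1/6}$ for some $A$. This tends to $0$. Thus $U(\omega)-U'\to0$ in probability, which proves the first claim. The second follows from this, (18) and $\kappa(\beta)>0$. □

Define
$$\tilde Z_N=\sum_{\omega\in\Sigma_{A_\ell}}\exp\Big(\beta\sum_{B\in\mathcal B_\beta}\bar X^B_\omega\Big)U(\omega).$$
By the formula for $f(\beta)$ in (12), $\log Z_N(\beta)-m_N=\log\tilde Z_N+o(1)$, with a deterministic error.

We label the configurations $\omega$ by their ranks, proceeding level by level. For a multi-index $\mathbf i$ and a block $B$ of level $k$, let $\omega(\mathbf i)_B$ be the $\tau$ giving the $i_B$th largest value of $\bar X^B(\omega(\mathbf i)_{A_{k-1}},\tau)$. Almost surely there are no ties, so each $\omega$ has exactly one label. By induction, $\omega(\mathbf i)_B$ depends only on $(i_{B'})_{B'\preceq B}$. Let $\tilde Z_N^M$ be the part of $\tilde Z_N$ in which all ranks are at most $M$.

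LEMMA 12. *There is $p>0$ such that $\sup_N\mathbb E\tilde Z_N^{\,p}<\infty$, and $\sup_N\mathbb E(\tilde Z_N-\tilde Z_N^M)^p\to0$ as $M\to\infty$.*

PROOF. Fix $B$ and $\omega$, and let $x_1>x_2>\cdots$ be the values of $\bar X^B(\omega,\cdot)$. By (14) and Markov's inequality, $\mathbb P(x_j>x)\le Ce^{-\beta_Bx}/j$. Hence $\mathbb Ee^{cx_j}\le Cj^{-c/\beta_B}$ for $0<c<\beta_B$. Let $b>\beta_B$ and $0<p<\beta_B/b$. Grouping the ranks dyadically, we get for $M\ge0$
$$\mathbb E\Big(\sum_{j>M}e^{bx_j}\Big)^p\le\sum_{m:\,2^{m+1}>M}2^{mp}\,\mathbb Ee^{pbx_{2^m}}\le C(M+1)^{-p(b/\beta_B-1)}.\tag{19}$$

With $\beta_0=0$, choose $p_k\in(\beta_{k-1}/\beta,\beta_k/\beta)$ for $1\le k\le\ell$, and put $p_{\ell+1}=1$. Define $V_{\ell+1}=U$ and, for $\omega\in\Sigma_{A_{k-1}}$,
$$V_k(\omega)=\sum_{\tau\in\Sigma_{A_k\setminus A_{k-1}}}\exp\Big(\beta\sum_{B\text{ of level }k}\bar X^B(\omega,\tau_B)\Big)V_{k+1}(\omega,\tau),$$
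so that $V_1=\tilde Z_N$. The family $V_{k+1}$ is independent of the variables of level $k$, and the blocks of level $k$ are independent of each other. Condition on level $k$, and use Jensen's inequality together with the subadditivity of $x\mapsto x^{p_{k+1}}$. This gives
$$\mathbb EV_k^{p_k}\le\big(\mathbb EV_{k+1}^{p_{k+1}}\big)^{p_k/p_{k+1}}\prod_{B\text{ of level }k}\mathbb E\Big(\sum_{\tau\in\Sigma_B}e^{\beta p_{k+1}\bar X^B(\omega,\tau)}\Big)^{p_k/p_{k+1}}.$$
Each factor of the product is bounded, by (19) with $M=0$. This proves the first claim with $p=p_1$.

If the rank in one given block is required to exceed $M$, the same recursion applies, and the factor of that block tends to $0$ by (19). Summing over the blocks proves the second claim. □

PROOF OF THEOREM 3. Fix $M$, and consider multi-indices with entries at most $M$. We claim the following.

(i) The array $(\bar X^B_{\omega(\mathbf i)})_{B,\mathbf i}$ converges in law to $(\xi^B_{\mathbf i})_{B,\mathbf i}$.

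(ii) With probability tending to $1$, the configurations $\omega(\mathbf i)_B$ and $\omega(\mathbf i')_B$ differ in every component whenever $i_{B'}\ne i'_{B'}$ for some $B'\preceq B$.

We treat the blocks one at a time, in order of increasing level. Suppose that (i) and (ii) hold for the blocks before $B$, and condition on their variables, which are independent of $\bar X^B$. Let $\mathbf i$ and $\mathbf i'$ differ at some $B''\prec B$. By the definition of the order, there is $B'$ with $B''\preceq B'\prec B$ which meets some $J\in\mathcal Q(B)$. By (ii) for $B'$, we have $\omega(\mathbf i)_{J\setminus B}\ne\omega(\mathbf i')_{J\setminus B}$.

So Proposition 10 applies, with one configuration $\omega^s$ for each value of $(i_{B'})_{B'\prec B}$. It holds along arbitrary sequences of admissible configurations, and hence uniformly in them. As $R$ is arbitrary and $\kappa_B>0$, it yields (i) and (ii) for $B$.

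The labels are independent of the functions $p_\omega$. By (i) and Lemma 11, $\tilde Z_N^M$ converges in law to $\kappa(\beta)$ times the corresponding partial sum of $W(\beta)$. Lemma 12 and Fatou's lemma show that $W(\beta)<\infty$ almost surely. Lemma 12 also allows us to let $M\to\infty$. Hence $\tilde Z_N$ converges in law to $\kappa(\beta)W(\beta)>0$, jointly with the arrays in (i).

To finish (a), we show that $\Xi_N=\log Z_N(\beta)-m_N$ is uniformly integrable. The upper tail is controlled by Lemma 12. For the lower tail, use tightness to choose $C_0$ with $\mathbb P(\Xi_N\ge-C_0)\ge1/2$ for all $N$.

Let $1\le t\le N/2$ be an integer and $r=\lfloor2^{t\min_i\gamma_i-1}\rfloor$. Each $\Sigma^i$ contains $r$ disjoint copies of the corresponding set for the size $N-t$. The product of the $j$th copies is a box in $\Sigma$, and the Hamiltonians on these $r$ boxes are independent. On each box, $X$ is distributed as $X'+X''$, where $X'$ is the Hamiltonian of size $N-t$ and $X''$ is an independent centered Gaussian field.

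By Jensen's inequality, adding $X''$ raises the logarithm of the partition function of the box by at least the Gibbs average of $\beta X''$, taken with respect to $X'$. Given $X'$, this average is nonnegative with probability at least $1/2$. Since $|m_N-m_{N-t}|\le Ct$, each box contributes at least $e^{m_N-C_1t}$ to $Z_N(\beta)$ with probability at least $1/4$, for a suitable $C_1$. Therefore
$$\mathbb P(\Xi_N<-C_1t)\le(3/4)^r.$$
For $t>N/2$, note that $\log Z_N(\beta)$ is at least the average of $\beta X_\sigma$ over $\Sigma$, a centered Gaussian of variance at most $\beta^2N$. As $|m_N|\le CN$, enlarging $C_1$ gives $\mathbb P(\Xi_N<-C_1t)\le e^{-t}$. This proves (a).

For (b), the Gibbs weights of the events $\{\sigma_{A_\ell}=\omega(\mathbf i)\}$ converge jointly to $w_{\mathbf i}/W(\beta)$, and these limits sum to $1$. By (ii), $\omega(\mathbf i)\wedge\omega(\mathbf i')=\mathbf i\wedge\mathbf i'$ with probability tending to $1$. Given their labels, two replicas agree in a component $i\notin A_\ell$ with probability
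$$\sum_s\pi_{\omega(\mathbf i)}(\tau_i=s)\,\pi_{\omega(\mathbf i')}(\tau_i=s).$$
This tends to $0$ by Lemma 11 and the Cauchy–Schwarz inequality, and (b) follows.

For (c), recall that $d(\sigma,\sigma')^2=2N(1-\alpha(\sigma\wedge\sigma'))$. If $\mathcal B_\beta$ is totally ordered, the possible values of $\mathbf i\wedge\mathbf i'$ are nested. Thus $\mathbf i^1\wedge\mathbf i^3$ contains the smaller of $\mathbf i^1\wedge\mathbf i^2$ and $\mathbf i^2\wedge\mathbf i^3$, and ultrametricity follows from (b).

Suppose instead that $B,B'\in\mathcal B_\beta$ are incomparable. Let $E$ be the union of the blocks $\preceq B$, and define $E'$ likewise. Take $\mathbf i^2\equiv1$. Let $\mathbf i^1$ equal $1$ on the blocks in $E$ and $2$ elsewhere, and let $\mathbf i^3$ equal $1$ on the blocks in $E'$ and $3$ elsewhere. This triple has positive probability, and
$$\mathbf i^1\wedge\mathbf i^2=E,\qquad\mathbf i^2\wedge\mathbf i^3=E',\qquad\mathbf i^1\wedge\mathbf i^3=E\cap E'.$$
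The members of $\mathcal Q(B)$ are contained in $E$ but not in $E'$, and conversely for $\mathcal Q(B')$. Hence $\alpha(E\cap E')<\min(\alpha(E),\alpha(E'))$, and ultrametricity fails.

For (d), take any $\beta>\beta_K$. If a configuration with some rank above $M$ has centered energy at least $-R$, then $\tilde Z_N-\tilde Z_N^M\ge e^{-\beta R}$. By Lemma 12, the probability of this tends to $0$ as $M\to\infty$, uniformly in $N$. The same holds for the limit process, because $W(\beta)<\infty$. Now (d) follows from (i). □

REMARK 13. The GREM attached to the optimal chain, with weight $\hat a_k$ on $A_k$, has the same $f(\beta)$ and a single block on each level. Let $n_k$ be the number of blocks of level $k$ in the original model. Applying Theorem 3(a) to both models, the finite-size free energy of this GREM exceeds $f_N(\beta)$ by
$$\frac{\log N}{2N}\sum_{k:\,\beta_k<\beta}(n_k-1)\frac\beta{\beta_k}+O\Big(\frac1N\Big).$$
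So the identity of [4] holds with error $O(1/N)$ exactly when every level with $\beta_k<\beta$ is connected.

## REFERENCES

[1] ALON, N., NEWMAN, I., SHEN, A., TARDOS, G. and VERESHCHAGIN, N. (2007). Partitioning multi-dimensional sets in a small number of "uniform" parts. *European J. Combin.* **28** 134–144.

[2] ARGUIN, L.-P. and KISTLER, N. (2009). Small perturbations of a spin glass system. arXiv:0902.0294.

[3] ARRATIA, R., GOLDSTEIN, L. and GORDON, L. (1989). Two moments suffice for Poisson approximations: The Chen–Stein method. *Ann. Probab.* **17** 9–25.

[4] BOLTHAUSEN, E. and KISTLER, N. (2006). On a nonhierarchical version of the generalized random energy model. *Ann. Appl. Probab.* **16** 1–14.

[5] BOLTHAUSEN, E. and KISTLER, N. (2009). On a nonhierarchical version of the generalized random energy model. II. Ultrametricity. *Stochastic Process. Appl.* **119** 2357–2386.

[6] BOUCHERON, S., LUGOSI, G. and MASSART, P. (2013). *Concentration Inequalities.* Oxford Univ. Press.

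[7] BOVIER, A. and KLIMOVSKY, A. (2008). Fluctuations of the partition function in the GREM with external field. arXiv:0805.1478.

[8] BOVIER, A. and KURKOVA, I. (2004). Derrida's generalised random energy models 1 and 2. *Ann. Inst. H. Poincaré Probab. Statist.* **40** 439–480 and 481–495.

[9] CRAMÉR, H. (1946). *Mathematical Methods of Statistics.* Princeton Univ. Press.

[10] DERRIDA, B. (1985). A generalization of the random energy model which includes correlations between energies. *J. Physique Lett.* **46** L401–L407.

[11] FRANKSTON, K., KAHN, J., NARAYANAN, B. and PARK, J. (2021). Thresholds versus fractional expectation-thresholds. *Ann. of Math.* **194** 475–495.

[12] FUJISHIGE, S. (1980). Lexicographically optimal base of a polymatroid with respect to a weight vector. *Math. Oper. Res.* **5** 186–196.

[13] JANA, N. K. (2007). Contributions to random energy models. arXiv:0711.1249.

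[14] KAHANE, J.-P. (1986). Une inégalité du type de Slepian et Gordon sur les processus gaussiens. *Israel J. Math.* **55** 109–110.

[15] KISTLER, N. and SEBASTIANI, G. (2021). On a nonhierarchical generalization of the Perceptron GREM. arXiv:2106.07279.

[16] MANAI, C. and WARZEL, S. (2020). Generalized random energy models in a transversal magnetic field: Free energy and phase diagrams. arXiv:2007.03290.

[17] RUELLE, D. (1987). A mathematical reformulation of Derrida's REM and GREM. *Comm. Math. Phys.* **108** 225–239.
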